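\documentclass[twoside,a4paper,12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,enumitem}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{con}[thm]{Construction}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\leql}{\leq_{\mathcal{L}}}
\newcommand{\leqr}{\leq_{\mathcal{R}}}
\newcommand{\leqj}{\leq_{\mathcal{J}}}
\newcommand{\gj}{>_{\mathcal{J}}}
\newcommand{\HL}{H_{\mathcal{L}}}
\newcommand{\HR}{H_{\mathcal{R}}}
\newcommand{\HJ}{H_{\mathcal{J}}}
\newcommand{\HK}{H_{\mathcal{K}}}
\newcommand{\N}{\mathbb{N}}

\begin{document}
\title{A rank argument for the heights of Green's posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

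\begin{abstract}
Brookes and Miller proved that a stable semigroup of finite $\cL$-height $n$ has $\cR$-height and $\cJ$-height at most $2^n-1$, and that this is best possible. We give a short proof directly from the definitions. Call the length of a longest $\cL$-chain starting at an element its rank. We show that if $\cJ$-chains of length $m$ always end in rank at most $r$, then those of length $2m+1$ always end in rank less than $r$. Both bounds follow at once. Ranks also give a proof in a few lines of the inequality $\HJ(S)\leq\HL(S)+\HR(S)-2$, valid when both heights on the right are finite and at least $2$. The examples that establish sharpness are all obtained from one explicit operation on binary expansions.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Green's relations $\cL$, $\cR$ and $\cJ$ record how the elements of a semigroup $S$ divide one another. Write $S^1$ for $S$ with a new identity $1$ adjoined, whether or not $S$ already has one. The three underlying preorders on $S$ are:
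\begin{itemize}[leftmargin=*]
\item $a\leql b$ when $a\in S^1b$;
\item $a\leqr b$ when $a\in bS^1$;
\item $a\leqj b$ when $a\in S^1bS^1$.
\end{itemize}
For $\cK\in\{\cL,\cR,\cJ\}$, two elements are $\cK$-related when each is below the other in $\leq_{\cK}$, and so the $\cK$-classes form a poset.

\begin{defn}
The \emph{$\cK$-height} $\HK(S)\in\N\cup\{\infty\}$ is the supremum of the sizes of the finite chains in the poset of $\cK$-classes of $S$.
\end{defn}

Fleischer and Kufleitner \cite{FK} studied these heights for finite transformation semigroups, and Miller \cite{Miller} raised the question of how they constrain one another. Brookes and Miller \cite{BM} answered it for stable semigroups, the central result being the bound $2^n-1$ below. Their proof first uses the theory of minimal ideals and completely simple semigroups to reduce to semigroups with zero. It then compares each of the three heights of $S$ with those of the quotient by the left socle, and runs one induction for $\cR$ and another for $\cJ$. We know of no other proof in the literature.

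The proof given here stays inside $S$ and has a single induction. It needs no minimal ideals, socles or quotients, and no separate argument for $\cR$. In their place it uses a function $\lambda:S\to\N$ that behaves like the rank of a matrix.

Some ingredients have earlier sources. The number $\lambda(a)$ is the usual height of an element in a poset, and is analogous to the composition length of a cyclic module; for heights of monoid acts, see Nico \cite{Nico}. When $S$ has a zero, the elements with $\lambda(a)\leq2$ form the left socle, so $\lambda$ indexes the layers that are removed one at a time in \cite{BM}. The substitution in Lemma \ref{lem:drop} and the cancellation of a left factor in Proposition \ref{prop:double} are adapted from the proof of \cite[Theorem 5.4]{BM}. Our examples are those of \cite{BM} written in coordinates. What is new is the use of rank to handle $\cJ$-chains directly, and the closed formula for the examples.

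Section \ref{sec:prelim} fixes terminology, and Section \ref{sec:rank} contains the rank argument. In Sections \ref{sec:main} and \ref{sec:sharp} we deduce the four statements listed as main results in the introduction of \cite{BM}.
\begin{itemize}[leftmargin=*]
\item Suppose that $\HL(S)=n<\infty$. Then stability of $S$ is equivalent to finiteness of $\HR(S)$, and it implies $\lceil\log_2(n+1)\rceil\leq\HR(S)\leq2^n-1$.
\item For stable $S$, the heights $\HL(S)$ and $\HJ(S)$ are finite together, and $\HL(S)=n<\infty$ implies $n\leq\HJ(S)\leq2^n-1$.
\item Whenever $n\leq m\leq2^n-1$, some semigroup of order $m$ has $\cL$-height $n$ and has $\cR$- and $\cJ$-height $m$.
\item If $\HL(S)$ and $\HR(S)$ are finite and the smaller of them is $n\geq2$, then
$$\max\big(\HL(S),\HR(S)\big)\leq\HJ(S)\leq\min\big(2^n-1,\HL(S)+\HR(S)-2\big).$$
\end{itemize}
No proof below relies on a result from \cite{BM} or elsewhere.

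\section{Preliminaries}\label{sec:prelim}

We take $\N=\{1,2,\dots\}$, and write $a>_{\cK}b$ when $b\leq_{\cK}a$ and the two elements are not $\cK$-related. A \emph{$\cK$-chain of length $m$} is a sequence $a_1>_{\cK}\dots>_{\cK}a_m$ in $S$. Thus $\HK(S)$ is the supremum of the lengths of $\cK$-chains.

If $a=sb$ then $at=s(bt)$. Hence $a\,\cL\,b$ implies $at\,\cL\,bt$ for all $t\in S^1$; that is, $\cL$ is a right congruence. Dually, $\cR$ is a left congruence.

\begin{defn}
We call $S$ \emph{left stable} if $a\leql b$ and $a\,\cJ\,b$ together imply $a\,\cL\,b$. \emph{Right stability} is the dual condition, and $S$ is \emph{stable} if both hold.
\end{defn}

Equivalently, $S$ is left stable when all its $\cL$-chains are $\cJ$-chains, and right stable when all its $\cR$-chains are $\cJ$-chains. In particular,
\begin{equation}\label{eq:easy}
\max\big(\HL(S),\HR(S)\big)\leq\HJ(S)\qquad\text{if $S$ is stable.}\tag{$\ast$}
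\end{equation}

\section{Rank and Stability}\label{sec:rank}

In this section $S$ is a semigroup of finite $\cL$-height.

\begin{defn}
The \emph{rank} $\lambda(a)$ of $a\in S$ is the greatest length of an $\cL$-chain with first term $a$. Thus $1\leq\lambda(a)\leq\HL(S)$.
\end{defn}

\begin{lem}\label{lem:rank}
Let $a,b\in S$.
\begin{enumerate}[leftmargin=*]
\item If $b\leql a$ then $\lambda(b)\leq\lambda(a)$, with equality exactly when $b\,\cL\,a$.
\item If $b\leqj a$ then $\lambda(b)\leq\lambda(a)$.
\item If $\lambda(a)=1$ then $a\leqj b$.
\end{enumerate}
In particular, $S$ is left stable.
\end{lem}

\begin{proof}
(1) If $a>_{\cL}b$, then $a$ can be put in front of any $\cL$-chain starting at $b$. If $a\,\cL\,b$, then either can replace the other as a first term.

(2) By (1), it suffices to show that $\lambda(at)\leq\lambda(a)$ for $t\in S^1$. An $\cL$-chain starting at $at$ has the form $(u_1at,\dots,u_kat)$ with $u_1=1$ and $u_{i+1}\in S^1u_i$. Since $\cL$ is a right congruence, no two consecutive terms of $(u_1a,\dots,u_ka)$ are $\cL$-related, so this is an $\cL$-chain starting at $a$.

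(3) By (1) we have $a\,\cL\,ba$, and $ba\leqj b$.

Finally, $\cJ$-related elements have equal rank by (2), so (1) gives left stability.
\end{proof}

The next lemma forces a product to lose rank.

\begin{lem}\label{lem:drop}
If $a,b,c\in S$ and $a\gj c$, then $\lambda(cb)<\max\big(\lambda(a),\lambda(b)\big)$.
\end{lem}

\begin{proof}
Otherwise $\lambda(cb)=\lambda(a)=\lambda(b)$ by Lemma \ref{lem:rank}(2), and so $b=xcb$ for some $x\in S^1$ by Lemma \ref{lem:rank}(1). Writing $c=sat$ with $s,t\in S^1$, we get
$$b=xc\,xc\,b=x(cxsa)tb.$$
Hence $\lambda(cxsa)\geq\lambda(b)=\lambda(a)$, and Lemma \ref{lem:rank}(1) gives $a\,\cL\,cxsa$. But then $a\leqj c$, a contradiction.
\end{proof}

We now come to the inductive step.

\begin{prop}\label{prop:double}
Let $S$ be right stable, and let $m,r\in\N$. If every $\cJ$-chain of length $m$ ends in an element of rank at most $r$, then every $\cJ$-chain of length $2m+1$ ends in an element of rank less than $r$.
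\end{prop}

\begin{proof}
Take a $\cJ$-chain
$$a_1\gj\dots\gj a_m\gj c_0\gj c_1\gj\dots\gj c_m,$$
and suppose that $\lambda(c_m)\geq r$. As $\lambda(a_m)\leq r$, all of $a_m,c_0,\dots,c_m$ have rank $r$.

For $1\leq i\leq m$, write $c_i=s_ic_{i-1}t_i$ with $s_i,t_i\in S^1$, and put $b_i=t_1\cdots t_i$. Then $c_i\leql c_0b_i\leqj c_0$. By Lemma \ref{lem:rank}, the element $c_0b_i$ has rank $r$ and is $\cL$-related to $c_i$. Therefore
$$c_0\gj c_0b_1\gj\dots\gj c_0b_m.$$
In particular $t_1\neq1$, so every $b_i$ lies in $S$. Also $b_{i+1}\leqr b_i$, and these two elements are not $\cR$-related because $\cR$ is a left congruence. Thus $(b_1,\dots,b_m)$ is an $\cR$-chain, and by right stability it is a $\cJ$-chain. The hypothesis now gives $\lambda(b_m)\leq r$. Applying Lemma \ref{lem:drop} to $a_m\gj c_0$, we reach the contradiction
\[r=\lambda(c_0b_m)<\max\big(\lambda(a_m),\lambda(b_m)\big)=r.\qedhere\]
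\end{proof}

\section{Bounds on $\cK$-heights}\label{sec:main}

The exponential bounds now take only a few lines.

\begin{thm}[{\cite[Theorems 6.1 and 6.2]{BM}}]\label{thm:main}
A semigroup $S$ with $\HL(S)=n<\infty$ is stable precisely when $\HR(S)$ is finite. When this is so,
$$\lceil\log_2(n+1)\rceil\leq\HR(S)\leq2^n-1\qquad\text{and}\qquad n\leq\HJ(S)\leq2^n-1.$$
\end{thm}

\begin{proof}
If $\HR(S)$ is finite, then $S$ is stable by Lemma \ref{lem:rank} and its dual.

Conversely, let $S$ be stable. Every $\cJ$-chain of length $1$ ends in rank at most $n$. After $n-1$ applications of Proposition \ref{prop:double}, every $\cJ$-chain of length $2^n-1$ ends in rank $1$. By Lemma \ref{lem:rank}(3) no further term can follow, so $\HJ(S)\leq2^n-1$. By \eqref{eq:easy}, both $n$ and $\HR(S)$ are at most $\HJ(S)$. In particular $\HR(S)$ is finite, so the dual argument gives $n\leq2^{\HR(S)}-1$, which is the remaining inequality.
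\end{proof}

Theorem \ref{thm:main}, its dual and \eqref{eq:easy} yield:

\begin{cor}
If one of the $\cL$-, $\cR$- and $\cJ$-heights of a stable semigroup is finite, then all three are.
\end{cor}

For the additive bound we also use the \emph{right rank} $\rho(a)$, the greatest length of an $\cR$-chain with first term $a$.

\begin{thm}[{\cite[Theorem 6.7]{BM}}]\label{thm:sum}
Suppose that $\HL(S)$ and $\HR(S)$ are finite, and that the smaller of them is $n\geq2$. Then
$$\max\big(\HL(S),\HR(S)\big)\leq\HJ(S)\leq\min\big(2^n-1,\HL(S)+\HR(S)-2\big).$$
\end{thm}

\begin{proof}
In view of Theorem \ref{thm:main} and its dual, only $\HJ(S)\leq\HL(S)+\HR(S)-2$ needs proof. We use Lemma \ref{lem:rank} and its dual. Neither $\lambda$ nor $\rho$ increases along $a,\,at,\,sat$, for $s,t\in S^1$. If both are constant there, then $a\,\cR\,at\,\cL\,sat$, so $a\,\cJ\,sat$. Hence $\lambda+\rho$ strictly decreases along any $\cJ$-chain. Every term but the last has $\lambda\geq2$ and $\rho\geq2$, by part (3) of the lemma. These terms therefore give distinct values of $\lambda+\rho$ in $\{4,\dots,\HL(S)+\HR(S)\}$, so there are at most $\HL(S)+\HR(S)-3$ of them.
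\end{proof}

\section{Attaining the Bounds}\label{sec:sharp}

For $a\in\N$ let $d(a)=\lceil\log_2(a+1)\rceil$, the number of binary digits of $a$. We pad binary expansions with leading zeros as needed.

\begin{con}\label{con:bin}
Let $a,b\in\N$ and $k=d(b)$. Define $a\circ b$ by overwriting the last $k$ digits of $a$: with the digits of $b$ if the leftmost of those $k$ digits is $0$, and with $k$ ones otherwise. That is, if $a=2^kq+p$ with $0\leq p<2^k$, then
$$a\circ b=\begin{cases}2^kq+b&\text{if }p<2^{k-1},\\ 2^kq+2^k-1&\text{if }p\geq2^{k-1}.\end{cases}$$
\end{con}

\begin{lem}\label{lem:bin}
The operation $\circ$ is associative, and for $a,b\in\N$ the following hold.
\begin{enumerate}[leftmargin=*]
\item $a\circ b\geq\max(a,b)$.
\item $a\circ2^j=a+1$, where $j\geq0$ is the number of trailing ones of $a$.
\item If $a\circ b\neq b$, then $d\big((a\circ b)+1\big)>d(b+1)$.
\end{enumerate}
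\end{lem}

\begin{proof}
Parts (1) and (2) can be read off from the definition.

For associativity, let $a,b,c\in\N$ and $k=d(b)$. If $d(c)>k$, then $x\circ c$ does not depend on the last $k$ digits of $x$, and $b\circ c=c$. So $(a\circ b)\circ c=a\circ c=a\circ(b\circ c)$. If $d(c)\leq k$, then $d(b\circ c)=k$. Moreover, the map $x\mapsto x\circ c$ reads and alters only the last $k$ digits of $x$, and leaves them alone if they are all ones. So $(a\circ b)\circ c$ comes from $a$ by overwriting its last $k$ digits, with those of $b\circ c$ if the leftmost is $0$ and with ones otherwise. This is $a\circ(b\circ c)$.

For (3), use the notation of Construction \ref{con:bin}. Since $a\circ b\neq b$, either $q\geq1$ or $a\circ b=2^k-1$. If $b<2^k-1$, this gives $b+1<2^k\leq(a\circ b)+1$. If $b=2^k-1$, it forces $q\geq1$, and $b+1<2^{k+1}\leq2^k(q+1)=(a\circ b)+1$.
\end{proof}

By Lemma \ref{lem:bin}(1), the integers that are at least $m$ form an ideal of $(\N,\circ)$. Collapsing it gives a semigroup $T_m=\{1,\dots,m\}$ with product $ab=\min(a\circ b,m)$. The semigroups $T_{2^n-1}$ are those obtained from the trivial semigroup by iterating \cite[Construction 5.5]{BM}, though we do not use this.

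\begin{prop}\label{prop:T}
For each $m\in\N$ we have $\HR(T_m)=\HJ(T_m)=m$ and $\HL(T_m)=d(m)$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:bin}(1) and (2), both $\leqr$ and $\leqj$ on $T_m$ are the reverse of the numerical order. (For $a<m$, the factor $2^j$ in (2) is at most $a+1$, so it lies in $T_m$.) This gives the $\cR$- and $\cJ$-heights.

In an $\cL$-chain only the last term can be $m$. Along the terms $b<m$, the quantity $d(b+1)$ strictly increases by Lemma \ref{lem:bin}(3), and it lies in $\{2,\dots,d(m)\}$. Hence $\HL(T_m)\leq d(m)$. Theorem \ref{thm:main} gives $m\leq2^{\HL(T_m)}-1$, which is the reverse inequality.
\end{proof}

Taking $m=2^n-1$ shows that both upper bounds in Theorem \ref{thm:main} are attained. The other values are reached by adjoining identities.

\begin{thm}[{\cite[Theorem 6.3]{BM}}]\label{thm:sharp}
If $n,m\in\N$ and $n\leq m\leq2^n-1$, then some semigroup $T$ satisfies $\HL(T)=n$ and $\HR(T)=\HJ(T)=|T|=m$.
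\end{thm}

\begin{proof}
As $i$ runs from $0$ to $m-1$, the number $i+d(m-i)$ moves from $d(m)\leq n$ to $m\geq n$ in steps of $0$ or $1$. Choose $i$ for which it equals $n$, and let $T$ be $T_{m-i}$ with $i$ new identities adjoined in succession. Each new identity lies strictly above all earlier elements in the three preorders, and leaves the preorders among those elements unchanged. So it raises the order and each height by one, and Proposition \ref{prop:T} completes the proof.
\end{proof}

Finally, if $\lceil\log_2(n+1)\rceil\leq m<n$, then $m<n\leq2^m-1$, and the dual of Theorem \ref{thm:sharp} gives a semigroup with $\cL$-height $n$ and $\cR$-height $m$. Thus every value of $\HR(S)$, and every value of $\HJ(S)$, allowed by Theorem \ref{thm:main} occurs.

\begin{thebibliography}{9}
\bibitem{BM} M. Brookes and C. Miller, \emph{Heights of posets associated with Green's relations on semigroups}, arXiv:2402.05846 (2024).
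\bibitem{FK} L. Fleischer and M. Kufleitner, \emph{Green's relations in finite transformation semigroups}, arXiv:1703.04941 (2017).
\bibitem{Miller} C. Miller, \emph{The $\mathcal{R}$-height of semigroups and their bi-ideals}, Internat. J. Algebra Comput. 33 (2023), 47--66.
\bibitem{Nico} W. R. Nico, \emph{Height of operands over monoids satisfying the d.c.c.\ on orbits}, Proc. Amer. Math. Soc. 48 (1975), 313--320.
\end{thebibliography}

\end{document}
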